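\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\lc}{\operatorname{lc}}

\title[A basis theorem for symmetric ideals]{A short proof of the basis theorem\\ for symmetric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a commutative Noetherian ring and $X$ an infinite set of
indeterminates. A theorem of Cohen and of Aschenbrenner and Hillar says
that an ideal of $A[X]$ preserved by all permutations of $X$ is generated
by finitely many orbits. We prove it by applying the leading coefficient
argument for Hilbert's basis theorem, in a single variable, to a maximal
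counterexample. No term orderings, Gr\"obner bases, or
well-quasi-orderings are used. The stabilization of invariant chains of
ideals follows as well.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert's basis theorem is commonly proved by adjoining one variable at a
time and comparing leading coefficients. With infinitely many variables the
theorem is false, but it becomes true again if ideals are required to be
symmetric and generators are counted up to symmetry. In this article we
show that the one-variable argument is enough to prove this too.

Throughout, $A$ is a commutative Noetherian ring, $X$ is an infinite set of
any cardinality, and $R=A[X]$. The group $\Sym_X$ of permutations of $X$
acts on $R$ by $A$-algebra automorphisms. Call an ideal of $R$
\emph{invariant} if each $\sigma\in\Sym_X$ maps it into itself. Such ideals
are the submodules of $R$ over the skew group ring $R[\Sym_X]$, in which
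$f\sigma\cdot g\tau=f\sigma(g)\,\sigma\tau$. The following is
\cite[Theorem~1.1]{AH}.

\begin{thm}\label{main}
Each invariant ideal of $R$ is generated by the $\Sym_X$-orbits of finitely
many polynomials. In other words, the $R[\Sym_X]$-module $R$ is Noetherian.
\end{thm}

\begin{ex}\label{differences}
Let $A\neq0$. The differences $x-y$, where $x,y\in X$ are distinct,
generate an invariant ideal. It has no finite generating set as an ideal,
but these differences form a single orbit.
\end{ex}

The theorem goes back to D.~E.~Cohen \cite{Cohen67} and was rediscovered by
Aschenbrenner and Hillar \cite{AH}. The simplest earlier proof we know is
the one given by Hillar and Sullivant \cite{HS} and by Draisma
\cite{Draisma}. It replaces $\Sym_X$ by a monoid of increasing maps,
chooses a term ordering that this monoid preserves, applies Higman's lemma
\cite{Higman,NW} to monomials encoded as words, and concludes by Gr\"obner
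reduction. Those accounts work over a field. For general $A$ a further
argument about coefficients is needed, as in \cite{AH,GL}. Hillar and
Sullivant remark that all proofs then known depend on Higman's lemma; their
references include one by Kemer \cite{Kemer}, which we have not seen.

The proof below needs none of these steps, and its only outside ingredient
is Zorn's lemma. We replace an ideal by a chain $I$ of ideals in finitely
many variables. For each degree, the leading coefficients in the last
variable form a new chain \emph{containing} $I$. If $I$ is a maximal
counterexample, each new chain is thus either finitely generated or equal
to $I$. Hilbert's argument deals with the first case, and induction on the
number of variables deals with the second.

The devices we combine are all known. Ideals of leading coefficients come
from the textbook proof of the basis theorem \cite[Chapter~IV]{Lang}.
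Choosing a maximal ideal among those not finitely generated is familiar
from I.~S.~Cohen's criterion for Noetherianity \cite{ISCohen}. The same
choice is made for final segments in the theory of well-quasi-orderings
(see \cite{Fraisse}), and here it takes over the role of Nash-Williams'
minimal bad sequence \cite{NW}. Our chains are essentially the
symmetrization invariant chains of \cite{AH}, or the FI-ideals of Nagel and
R\"omer \cite{NR}, who prove their finite generation with Gr\"obner bases.
Setting one index aside is the shift operation that Church, Ellenberg,
Farb, and Nagpal \cite{CEFN} use to prove Noetherianity for FI-modules. The
closest construction we know is in the proof of the Shift Theorem of
Draisma, Eggermont, and Farooq \cite{DEF}, who also take a leading
coefficient with respect to the last index, but who quote Noetherianity as
a known result. We claim only the proof as new; we have not found it in the
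literature.

Section~\ref{chains} introduces chains and their leading coefficients, and
Section~\ref{proof} proves Theorem~\ref{main}. Section~\ref{further}, which
is not needed for that proof, derives the stabilization theorem of
\cite{AH} and two variants.

\section{Chains of Leading Coefficients}\label{chains}

\subsection{Preliminaries}
Fix distinct $x_1,x_2,\ldots\in X$. For $n\in\N=\{0,1,2,\dots\}$ put
$[n]=\{1,\dots,n\}$ and $R_n=A[x_1,\dots,x_n]$, so that $R_0=A$. An
injection $\pi\colon[m]\to[n]$ gives an $A$-algebra homomorphism
$R_m\to R_n$ by $x_i\mapsto x_{\pi(i)}$, which we also call $\pi$.

\begin{defn}
A \emph{chain} is a sequence $I=(I_n)_{n\in\N}$ of ideals
$I_n\subseteq R_n$ such that $\pi I_m\subseteq I_n$ for every injection
$\pi\colon[m]\to[n]$.
\end{defn}

Inclusions and unions of chains are understood termwise. An \emph{element}
of $I$ is a pair $(n,f)$ with $f\in I_n$. Any set $B$ of pairs $(m,f)$ with
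$f\in R_m$ lies in a smallest chain, the chain \emph{generated} by $B$. Its
$n$th term is the ideal generated by all $\pi f$ with $(m,f)\in B$ and
$\pi\colon[m]\to[n]$ injective. As for ordinary ideals, we have:

\begin{lem}\label{union}
The union of a nonempty, totally ordered family of chains is a chain. If it
is finitely generated, then it is a member of the family.
\end{lem}

\begin{proof}
Any finitely many elements of the union lie in a single member. Both claims
follow.
\end{proof}

\subsection{Leading coefficients}
We view $R_{n+1}$ as $R_n[x_{n+1}]$, and give $0$ the degree $-\infty$.

\begin{defn}
For a chain $I$ and $d,n\in\N$, let
\[
\lc_d(I)_n=\bigl\{a\in R_n:\ ax_{n+1}^d+h\in I_{n+1}
\text{ for some $h\in R_{n+1}$ with }\deg_{x_{n+1}}h<d\bigr\}.
\]
\end{defn}

This is an ideal of $R_n$, and $J\subseteq I$ implies
$\lc_d(J)_n\subseteq\lc_d(I)_n$.

\begin{lem}\label{lc}
Each $\lc_d(I)$ is a chain, and
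$I\subseteq\lc_0(I)\subseteq\lc_1(I)\subseteq\cdots$.
\end{lem}

\begin{proof}
Extend a given injection $\pi\colon[m]\to[n]$ by $m+1\mapsto n+1$. The
extension takes a polynomial $ax_{m+1}^d+(\text{lower terms})$ in $I_{m+1}$
to a polynomial $(\pi a)x_{n+1}^d+(\text{lower terms})$ in $I_{n+1}$. So
$\lc_d(I)$ is a chain. The first inclusion holds because
$I_n\subseteq I_{n+1}$, and the others because
$x_{n+1}I_{n+1}\subseteq I_{n+1}$.
\end{proof}

\begin{ex}
Let $\mathfrak a$ be the ideal of Example~\ref{differences} and
$I_n=\mathfrak a\cap R_n$. Then $\lc_0(I)=I$. Since $I_1=0$ and
$x_{n+1}-x_1\in I_{n+1}$, we have $\lc_d(I)=(0,R_1,R_2,\dots)$ for $d\geq1$.
This last chain is not of the form $(\mathfrak b\cap R_n)_n$ for any ideal
$\mathfrak b$ of $R$, which is why we work with chains.
\end{ex}

The next lemma is Hilbert's degree reduction, combined with induction
on~$n$.

\begin{lem}\label{compare}
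Let $J\subseteq I$ be chains with $J_0=I_0$. Suppose that for every $d$,
either $\lc_d(I)=\lc_d(J)$ or $\lc_d(I)=I$. Then $J=I$.
\end{lem}

\begin{proof}
Assume inductively that $J_n=I_n$. Then $\lc_d(I)_n\subseteq\lc_d(J)_n$ for
every $d$. This is given in the first case, and in the second case
\[
\lc_d(I)_n=I_n=J_n\subseteq\lc_d(J)_n
\]
by Lemma~\ref{lc}. If $J_{n+1}\neq I_{n+1}$, take
$f\in I_{n+1}\setminus J_{n+1}$ of least degree $d$ in $x_{n+1}$. Its
leading coefficient lies in $\lc_d(J)_n$, so some $g\in J_{n+1}$ has the
same leading term as $f$. Then $f-g\in I_{n+1}\setminus J_{n+1}$ has
smaller degree, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

We obtain Theorem~\ref{main} from the corresponding statement for chains.

\begin{thm}\label{fg}
Every chain is finitely generated.
\end{thm}

\begin{proof}
Suppose not. By Lemma~\ref{union} and Zorn's lemma, there is a chain $I$
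that is maximal among those not finitely generated. By Lemma~\ref{lc} and
maximality, each $\lc_d(I)$ is either equal to $I$ or finitely generated,
and the same holds for $L=\bigcup_d\lc_d(I)$. Hence there is a $D$ with
\[
\lc_d(I)=\lc_D(I)\qquad\text{for all $d\geq D$.}
\]
Indeed, if $L=I$ we may take $D=0$, and otherwise Lemma~\ref{union}
applies.

For each $d\leq D$ with $\lc_d(I)\neq I$, choose finitely many generators
$(n,a)$ of $\lc_d(I)$, and lift each of them to an element
$(n+1,\,ax_{n+1}^d+\text{lower terms})$ of $I$. Since $A$ is Noetherian, we
may also choose finitely many elements $(0,b)$ such that the $b$ generate
the ideal $I_0$. Let $J\subseteq I$ be the chain generated by the lifts and
the $(0,b)$. Then $J$ is finitely generated and $J_0=I_0$.

Consider any $d$ with $\lc_d(I)\neq I$. If $d\leq D$, the chain $\lc_d(J)$
contains the chosen generators of $\lc_d(I)$, so $\lc_d(J)=\lc_d(I)$. If
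$d>D$, then $\lc_D(I)\neq I$ as well, and so
\[
\lc_d(I)=\lc_D(I)=\lc_D(J)\subseteq\lc_d(J)\subseteq\lc_d(I).
\]
Lemma~\ref{compare} now gives $I=J$, contradicting the choice of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An injection from a finite subset of $X$ into $X$ extends to a permutation
of $X$. Hence for an invariant ideal $\mathfrak a$, the sequence
$(\mathfrak a\cap R_n)_n$ is a chain. By Theorem~\ref{fg} it has finitely
many generators $(n_i,f_i)$. Let $\mathfrak b\subseteq\mathfrak a$ be the
ideal generated by the orbits of the $f_i$. The chain
$(\mathfrak b\cap R_n)_n$ contains these generators, so
$\mathfrak a\cap R_n\subseteq\mathfrak b$ for all $n$. Any
$f\in\mathfrak a$ involves only finitely many indeterminates, so
$\sigma f\in\mathfrak a\cap R_n$ for some $\sigma\in\Sym_X$ and some $n$.
Thus $\sigma f\in\mathfrak b$, and therefore $f\in\mathfrak b$.
\end{proof}

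\section{Stabilization and Two Variants}\label{further}

\subsection{Stabilization}
Let $\Sym_n$ be the group of permutations of $[n]$. Theorem~\ref{fg} also
contains the second finiteness theorem of Aschenbrenner and Hillar
\cite[Theorem~4.7]{AH}.

\begin{cor}
Let $I_1\subseteq I_2\subseteq\cdots$, where $I_n$ is an $\Sym_n$-invariant
ideal of $R_n$. There is an $N$ such that for all $m\geq n\geq N$, the set
$\Sym_mI_n$ generates the ideal $I_m$.
\end{cor}

\begin{proof}
Put $I_0=0$. Every injection $[k]\to[m]$ is the restriction of an element
of $\Sym_m$, so $I$ is a chain. Take finitely many generators $(n_i,f_i)$,
and let $N\geq1$ be an upper bound for the $n_i$. For $m\geq n\geq N$, the
ideal $I_m$ is generated by the $\pi f_i$ with $\pi\colon[n_i]\to[m]$
injective, and these lie in $\Sym_mI_n\subseteq I_m$.
\end{proof}

\subsection{Increasing maps}
The proof of Theorem~\ref{fg} uses only three facts about injections: they
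include the inclusions $[m]\subseteq[n]$, they are closed under
composition, and they are closed under extension by $m+1\mapsto n+1$.
Strictly increasing maps have the same properties. The theorem therefore
holds, with the same proof, when chains are defined by strictly increasing
maps.

In this form it implies the case of Higman's lemma that the proof in
\cite{Draisma,HS} takes as input. Let $A=\mathbb Q$, and identify a word
$(a_1,\dots,a_n)$ over $\N$ with the pair $(n,x_1^{a_1}\cdots x_n^{a_n})$.
By Lemma~\ref{union}, the chain generated by an infinite sequence of words
$w_1,w_2,\dots$ is generated by $w_1,\dots,w_k$ for some $k$. The terms of
this chain are monomial ideals, so some $w_i$ with $i\leq k$ is bounded,
letter by letter, by a subsequence of $w_{k+1}$.

\subsection{Several rows of indeterminates}
Cohen \cite{Cohen87} and Hillar and Sullivant \cite{HS} allow each $x_j$ to
be a column $(x_{1j},\dots,x_{cj})$ of indeterminates, with $c$ fixed. Our
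argument covers this case as well. Let $d$ range over $\N^c$, and take the
degree in $x_{n+1}$ to be the lexicographically largest exponent vector in
that column. As before, $\lc_d(I)$ is a chain containing $I$, and
$\lc_e(I)\subseteq\lc_d(I)$ whenever $e\leq d$ componentwise.
Lemma~\ref{compare} is unchanged, since the lexicographic ordering of
$\N^c$ is a well-ordering.

In the proof of Theorem~\ref{fg}, replace $\{0,\dots,D\}$ by a finite set
$F\subseteq\N^c$ such that for every $d$ there is an $e\in F$ with
$e\leq d$ and $\lc_e(I)=\lc_d(I)$. If there were no such $F$, we could
choose $d_1,d_2,\dots$ with $\lc_{d_i}(I)\neq\lc_{d_j}(I)$ whenever $i<j$
and $d_i\leq d_j$. By Dickson's lemma, every infinite sequence in $\N^c$
has an infinite componentwise nondecreasing subsequence. This would give a
strictly increasing sequence of chains containing $I$. By
Lemma~\ref{union} its union is not finitely generated, contrary to the
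maximality of $I$.

\end{document}
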